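\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Cov}{\boldsymbol{\Sigma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\deff}{d_{\textup{eff}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

\title{An elementary proof of the near-linear critical sample size\\
for self-concordant $M$-estimators}
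\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovskii and Bach proved that an $M$-estimator with a self-concordant or pseudo
self-concordant loss has excess risk $O(\deff/n)$ as soon as
$n \gtrsim \max\{\deff, d\log d\}$, where $d$ is the dimension and $\deff$ the effective
dimension. We give a short, self-contained proof that treats both classes of losses at once.
Along a ray issuing from the population minimizer, the curvature of one loss at the origin of
the ray and its curvature further along bound each other from below, with the same explicit
weight. One of these two bounds controls the population risk. The other localizes the estimator,
after a union bound over averages of nonnegative scalars. Neither matrix concentration nor
self-concordance of the population risk is used. The proof has a better dependence on the
subgaussian constants than the original, and needs only four moments of the calibrated design.
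\end{abstract}

\section{Introduction and problem formulation}
\label{sec:intro}

Let $Z_1,\dots,Z_n$ be independent copies of a pair $Z=(X,Y)\in\R^d\times\R$. A parameter
$\theta$ in a convex set $\Theta\subseteq\R^d$ incurs the loss
$\ell_Z(\theta)=\ell(Y,X^\top\theta)$, where $\ell$ is convex in its second argument. The
population and empirical risks are
\[
L(\theta):=\E[\ell_Z(\theta)],\qquad L_n(\theta):=\frac1n\sum_{i=1}^n\ell_{Z_i}(\theta),
\]
and $\theta_*$, $\wh\theta_n$ denote their minimizers over $\Theta$. Put
\[
\Gr:=\E[\nabla\ell_Z(\theta_*)\nabla\ell_Z(\theta_*)^\top],\qquad
\He:=\E[\nabla^2\ell_Z(\theta_*)],\qquad \deff:=\tr(\He^{-1}\Gr).
\]
In regular models the excess risk $L(\wh\theta_n)-L(\theta_*)$ is of order $\deff/n$ as
$n\to\infty$. The \emph{critical sample size} is the value of $n$ beyond which a bound of this
order can be guaranteed with high probability.

\subsection{The theorem of Ostrovskii and Bach}

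The main result of \cite{OB} (Theorems 4.1--4.2 there) bounds the critical sample size for
losses whose third derivative is controlled by the second. Here is a version that suppresses the
distribution-dependent constants. The full statement is in Section~\ref{sec:results}.

\begin{theorem}[Simplified formulation of Theorem~\ref{th:main}]
Let $|\ell'''|\le\ell''$ or $|\ell'''|\le2(\ell'')^{3/2}$. Suppose that $\nabla\ell_Z(\theta_*)$
is subgaussian, and that so is $\ell''(Y,X^\top\theta)^{1/2}X$ for $\theta$ near $\theta_*$. In
the first case, suppose also that $\E[XX^\top]$ is at most a constant multiple of $\He$. If
$n\gtrsim\max\{d\log(ed/\delta),\,\deff\log(e/\delta)\}$, then with probability at least
$1-\delta$,
\[
L(\wh\theta_n)-L(\theta_*)\lesssim\|\wh\theta_n-\theta_*\|_{\He}^2
\lesssim\|\nabla L_n(\theta_*)\|_{\He^{-1}}^2\lesssim\frac{\deff\log(e/\delta)}{n}.
\]
\end{theorem}

The proof in \cite{OB} shows that the matrices $\nabla^2L_n(\theta)$ lie between two multiples
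of $\He$ throughout an ellipsoid around $\theta_*$. It first derives and integrates a
self-concordance inequality for $L$. It then covers the ellipsoid, applies a sample covariance
theorem at each center, and passes from the centers to the other points by bounding the norms of
all the predictors. This is done separately for the two classes of losses.

\subsection{Contributions and outline}

Our contribution is a shorter proof. Since $L_n$ is convex, localizing $\wh\theta_n$ takes only
a \emph{lower} bound on the second derivative of $L_n$ \emph{along rays} from $\theta_*$. Let
$a_t^2$ be the second derivative of $t\mapsto\ell_Z(\theta_*+tu)$. For either class of losses
there is an explicit weight $m\in[0,1]$, depending on $Z$ and $u$, such that for all small $t$,
\begin{equation}
\label{eq:idea}
a_0\ge m\,a_t,\qquad a_t\ge m\,a_0,\qquad \E[m^2a_t^2]\ge\tfrac12\E[a_t^2].
\end{equation}
The first two inequalities come from self-concordance of a single loss, and the third from the
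Cauchy--Schwarz inequality. The first and third give $\E[a_t^2]\le2\E[a_0^2]$, which is all we
need to know about $L$. The second bounds the curvature of $L_n$ from below by the sample mean
of $m^2a_0^2$, in which $t$ no longer appears. A mean of nonnegative variables has an
exponentially small lower tail, so a union bound over directions $u$ finishes the argument.

Section~\ref{sec:assumptions} lists the assumptions, Section~\ref{sec:results} states the
theorem, and Section~\ref{sec:improved} records two refinements. Earlier work is discussed in
Section~\ref{sec:related}. The proofs are in the appendices and invoke no result from the
literature. The core of the argument is Appendix~\ref{app:core}.

\subsection{Notation}

We write $f\lesssim g$ or $g\gtrsim f$ when $f\le Cg$ for an absolute constant $C$; in
conditions on $n$ the constant is taken large enough. Throughout, $\delta\in(0,1)$,
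$x_+:=\max\{x,0\}$, and $\|u\|_{\mathbf A}:=(u^\top\mathbf Au)^{1/2}$ for
$\mathbf A\succcurlyeq0$. Primes on $\ell$ refer to its second argument. As in \cite{OB},
$\|\xi\|_{\psi_2}:=\inf\{\sigma>0:\E[e^{\xi^2/\sigma^2}]\le e\}$ for a random variable, and
$\|W\|_{\psi_2}:=\sup_{\|u\|_2=1}\|\ip Wu\|_{\psi_2}$ for a random vector.

\section{Assumptions and examples}
\label{sec:assumptions}

We work in the setting of \cite{OB}. Each $\ell(y,\cdot)$ is convex and three times
differentiable on an open interval $I$ that contains $X^\top\theta$ for all $\theta\in\Theta$.
The value $L(\theta_*)$ is finite, $\E[\nabla\ell_Z(\theta_*)]=0$, and $\Gr,\He$ are finite and
positive definite. The \emph{Dikin ellipsoid} of radius $r$ is
\[
\Theta_r(\theta_*):=\{\theta\in\Theta:\|\theta-\theta_*\|_{\He}\le r\}.
\]
We take this set to be closed for the radius under consideration, as it is when $\Theta$ is
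closed or contains the full ellipsoid. This serves only to show that $\wh\theta_n$ exists.
Without it, the bounds below hold whenever $L_n$ has a minimizer. All the assumptions that
follow, except~\ref{ass:M}, are those of \cite{OB} and keep their names.

\subsection{Self-concordance assumptions}

\begin{ass}{SCa}\label{ass:SCa}
For all $y$ and all $\eta\in I$, $|\ell'''(y,\eta)|\le\ell''(y,\eta)$.
\end{ass}

\begin{ass}{SCb}\label{ass:SCb}
For all $y$ and all $\eta\in I$, $|\ell'''(y,\eta)|\le2\ell''(y,\eta)^{3/2}$.
\end{ass}

The first is pseudo self-concordance \cite{Bach}, satisfied by the logistic and Poisson losses.
The second is self-concordance in the sense of \cite{NN}, satisfied by $y\eta-\log\eta$ on
$I=(0,\infty)$.

\subsection{Distribution assumptions}

Define the \emph{calibrated design} $\wt X(\theta)$ and its second-moment matrix by
\[
w(\theta):=\ell''(Y,X^\top\theta)^{1/2},\qquad \wt X(\theta):=w(\theta)X,\qquad
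\He(\theta):=\E[\wt X(\theta)\wt X(\theta)^\top].
\]
Thus $\He(\theta_*)=\He$. Where it is used, $\Cov:=\E[XX^\top]$ is assumed finite.

\begin{ass}{D0}\label{ass:D0}
$\|\Cov^{-1/2}X\|_{\psi_2}\le K_0$.
\end{ass}

\begin{ass}{D1}\label{ass:D1}
$\|\Gr^{-1/2}\nabla\ell_Z(\theta_*)\|_{\psi_2}\le K_1$.
\end{ass}

\begin{ass}{D2$^*$}\label{ass:D2}
$\|\He(\theta)^{-1/2}\wt X(\theta)\|_{\psi_2}\le\bar K_2$ for all $\theta\in\Theta_r(\theta_*)$.
\end{ass}

\begin{ass}{C}\label{ass:C}
$\Cov\preccurlyeq\rho\He$.
\end{ass}

Assumption~\ref{ass:C} is needed only together with~\ref{ass:SCa}.
\emph{Under~\ref{ass:SCb} we set $\rho:=1$.} The main proof uses~\ref{ass:D2} only through the
following moment condition.

\begin{ass}{M}\label{ass:M}
For all $\theta\in\Theta_r(\theta_*)$ and $u\in\R^d$,
$\E[\ip{\wt X(\theta)}u^4]\le\kappa\,\big(\E[\ip{\wt X(\theta)}u^2]\big)^2<\infty$.
\end{ass}

By Lemma~\ref{lem:subg}(a), we always have $K_0,K_1,\bar K_2\ge1$, and~\ref{ass:D2}
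implies~\ref{ass:M} with $\kappa=3\bar K_2^3$.

\section{Main results: near-linear critical sample size}
\label{sec:results}

We first bound the error in terms of the score
\[
\nu:=\|\nabla L_n(\theta_*)\|_{\He^{-1}}.
\]
No subgaussian assumption is made at this stage.

\begin{theorem}
\label{th:core}
Assume either~\ref{ass:SCb}, or~\ref{ass:SCa} and~\ref{ass:C}. Let~\ref{ass:M} hold with some
$r>0$, and put
\[
\bar r:=\min\Big\{r,\ \frac1{4\sqrt{\rho\kappa}}\Big\}.
\]
If $n\ge128\,\kappa\,d\log(ed/\delta)$, then the following holds with probability at least
$1-\delta$. Provided that $16\nu<\bar r$, the empirical risk has a unique minimizer
$\wh\theta_n$, and
\[
L(\wh\theta_n)-L(\theta_*)\le\|\wh\theta_n-\theta_*\|_{\He}^2\le256\,\nu^2.
\]
\end{theorem}

A tail bound for $\nu$ then gives the theorem of Ostrovskii and Bach.

\begin{theorem}
\label{th:main}
Assume either~\ref{ass:SCb}, or~\ref{ass:SCa} and~\ref{ass:C}. Assume also~\ref{ass:D1},
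and~\ref{ass:D2} with $r\gtrsim1/\sqrt\rho$. If
\begin{equation}
\label{eq:n}
n\gtrsim\max\big\{\bar K_2^3\,d\log(ed/\delta),\ \ \rho K_1^2\bar K_2^3\,\deff\log(e/\delta)\big\},
\end{equation}
then with probability at least $1-\delta$ the minimizer $\wh\theta_n$ exists, is unique, and
satisfies
\begin{equation}
\label{eq:main}
L(\wh\theta_n)-L(\theta_*)\le\|\wh\theta_n-\theta_*\|_{\He}^2
\le256\,\|\nabla L_n(\theta_*)\|_{\He^{-1}}^2\lesssim\frac{K_1^2\deff\log(e/\delta)}n.
\end{equation}
\end{theorem}

Theorems 4.1 and 4.2 of \cite{OB} assert these bounds on the score, the estimation error and the
excess risk, up to absolute constants, under the respective conditions
\begin{align*}
n&\gtrsim\max\big\{\bar K_2^4\,d\log(ed/\delta),\ K_1^2\bar K_2^6\,\deff\log(e/\delta)\big\}
&&\text{(\ref{ass:SCb})},\\
n&\gtrsim\max\big\{\bar K_2^4\,d\log(ed/\delta),\ \rho K_0^2K_1^2\bar K_2^4\,\deff\log(e/\delta)\big\}
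&&\text{(\ref{ass:SCa}, \ref{ass:C} and \ref{ass:D0})},
\end{align*}
with~\ref{ass:D1} and~\ref{ass:D2} as above. Since $K_0,\bar K_2\ge1$, each condition
implies~\eqref{eq:n}. Theorem~\ref{th:main} therefore contains both results, and it does not
need~\ref{ass:D0}.

\paragraph{Extension to heavy-tailed distributions.}
Section~4 of \cite{OB} leaves open whether a near-linear sample size persists
when~\ref{ass:D2} is weakened to a moment condition, and considers robust estimation of the
Hessians for this purpose. Theorem~\ref{th:core} shows that it persists under~\ref{ass:M}, for
the unmodified estimator. For a fixed confidence level,~\ref{ass:D1} can be dropped too. Indeed,
$\E[\nu^2]=\deff/n$. So if, in Theorem~\ref{th:core}, also $n>256\,\deff/(\delta\bar r^2)$, then
by Markov's inequality the excess risk is at most $256\,\deff/(\delta n)$ with probability at
least $1-2\delta$.

\section{Improved results: linear critical sample size}
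\label{sec:improved}

Each of the next two statements follows by changing one estimate in the proof. Neither is needed
for Theorem~\ref{th:main}. The first removes the factor $\log d$.

\begin{proposition}
\label{prop:log}
Theorem~\ref{th:main} remains true with~\eqref{eq:n} replaced by
\begin{equation}
\label{eq:n-linear}
n\gtrsim\bar K_2^3\max\big\{d\log(e\bar K_2)+\log(e/\delta),\ \ \rho K_1^2\deff\log(e/\delta)\big\}.
\end{equation}
\end{proposition}

The second shows that in the pseudo self-concordant case, if one keeps~\ref{ass:D0} as \cite{OB}
does, then nothing has to be assumed away from $\theta_*$.

\begin{proposition}
\label{prop:point}
Let $\Theta$ be closed. Assume~\ref{ass:SCa}, \ref{ass:C}, \ref{ass:D0}, \ref{ass:D1},
and~\ref{ass:D2} with $r=0$. Then the conclusion of Theorem~\ref{th:main} holds
under~\eqref{eq:n-linear} with $\rho K_0^2$ in place of $\rho$.
\end{proposition}

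\section{Related work}
\label{sec:related}

\paragraph{Self-concordant analysis.}
The theorem, its assumptions and the calibrated design are due to Ostrovskii and Bach \cite{OB}.
The integration behind Lemma~\ref{lem:sc} is standard, and goes back to Nesterov and Nemirovski
\cite{NN} and to Bach \cite{Bach}. Marteau-Ferey et al.~\cite{MOBR} treat regularized estimators.
Liu and Harchaoui \cite{LH} go beyond linear prediction, with a threshold that involves the
smallest eigenvalue of $\He$.

\paragraph{Specific generalized linear models.}
Chardon, Lerasle and Mourtada \cite{CLM} obtain thresholds linear in $d$ for logistic regression
with Gaussian and other regular designs. Their dependence on $\|\theta_*\|$ is sharper than what
the general theorem gives. Lerasle and Roche \cite{LR} study Poisson regression with Gaussian
design. Both papers localize the estimator by convexity, from a bound on the score and a
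one-sided bound on the empirical Hessian. Our step $\boldsymbol{4^o}$ is this familiar argument,
restricted to rays.

\paragraph{Truncation and restricted strong convexity.}
The closest precedent for our step $\boldsymbol{3^o}$ is the practice of bounding the empirical
curvature from below by a Lipschitz truncation of a quadratic form. See Negahban et
al.~\cite{NRWY}, Loh and Wainwright \cite{LW}, and, under a condition akin to~\ref{ass:SCa},
Bellec and Kuchibhotla \cite[Prop.~F.1]{BK}. Mendelson's small-ball method \cite{Men} is in the
same spirit. Such arguments typically use symmetrization, a contraction or comparison
inequality, and concentration of suprema. None of these tools is needed here.

\paragraph{Lower tails and nets.}
Oliveira \cite{Oli} showed by a PAC-Bayesian argument that four moments suffice for a
subgaussian lower tail of a sample covariance matrix. His starting point is the classical scalar
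bound recalled in Lemma~\ref{lem:tail}. Combining a pointwise lower bound with a net and an
operator-norm bound is a standard way to estimate a smallest singular value \cite{LPRT}. The use
of Markov's inequality for a Lipschitz constant that enters only through a logarithm appears,
for example, in \cite{MBM}. Appendix~\ref{app:prob} is textbook material; see \cite{Ver}.

What we add is the two-way comparison~\eqref{eq:idea}. It reduces both risks, for both classes
of losses, to a single moment inequality, after which these elementary tools are enough.

\section{Conclusion}

The near-linear critical sample size does not depend on approximating the empirical Hessian
uniformly. It follows from a comparison of the curvatures of one loss at two points, together
with a fourth-moment bound. For Theorem~\ref{th:main}, subgaussian tails matter only in the
deviation bound for the score. We have not tried to optimize the numerical constants or the
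power of $\bar K_2$.

\appendix

\section{Probabilistic tools}
\label{app:prob}

\begin{lemma}
\label{lem:net}
For $\varepsilon>0$, the unit sphere of a norm on $\R^d$ contains an $\varepsilon$-net, in that
norm, with at most $(1+2/\varepsilon)^d$ points.
\end{lemma}

\begin{proof}
Take a maximal subset of the sphere with pairwise distances greater than $\varepsilon$. The
balls of radius $\varepsilon/2$ around its points are disjoint and lie in the ball of radius
$1+\varepsilon/2$. Compare volumes.
\end{proof}

\begin{lemma}
\label{lem:tail}
Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi\ge0$, where $\E[\xi]\ge1/2$ and
$\E[\xi^2]\le\kappa$. Then $\Prob\{\frac1n\sum_i\xi_i\le1/4\}\le e^{-n/(32\kappa)}$.
\end{lemma}

\begin{proof}
As $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have
$\E[e^{-\lambda\xi}]\le e^{-\lambda/2+\lambda^2\kappa/2}$ for $\lambda>0$. By Markov's
inequality the probability is at most $e^{n(-\lambda/4+\lambda^2\kappa/2)}$. Take
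$\lambda=1/(4\kappa)$.
\end{proof}

\begin{lemma}
\label{lem:subg}
Let $\E[\xi^2]=1$ and $\|\xi\|_{\psi_2}\le K$.
\begin{enumerate}
\item[\textup{(a)}] We have $K\ge1$ and $\E[\xi^4]\le3K^3$.
\item[\textup{(b)}] If $\E[\xi]=0$ and $\zeta=n^{-1/2}\sum_{i=1}^n\xi_i$ for independent copies
$\xi_i$ of $\xi$, then $\E[e^{\zeta^2/(8K^2)}]\le\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Jensen's inequality gives $e^{1/K^2}\le e$. Since $x^3\le2e^x$ for $x\ge0$, we have
$\E[\xi^6]\le2eK^6$. Hence $\E[\xi^4]\le(\E[\xi^2]\,\E[\xi^6])^{1/2}\le3K^3$.

(b) We have $\E[e^{t\xi/K}]\le e^{t^2}$ for all real $t$. This follows from Jensen's inequality,
combined with $e^x\le x+e^{x^2}$ when $|t|\le1$ and with $t\xi/K\le(t^2+\xi^2/K^2)/2$ when
$|t|>1$. By independence, $\E[e^{t\zeta/K}]\le e^{t^2}$ as well. For an independent standard
Gaussian $g$, we get
$\E[e^{\zeta^2/(8K^2)}]=\E[e^{g\zeta/(2K)}]\le\E[e^{g^2/4}]=\sqrt2$.
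\end{proof}

\section{A technical result for self-concordant losses}
\label{app:sc}

The two classes of losses differ only through the factor
\[
\gamma:=1\ \text{ under~\ref{ass:SCa}},\qquad\gamma:=w(\theta_*)\ \text{ under~\ref{ass:SCb}}.
\]

\begin{lemma}
\label{lem:sc}
Under~\ref{ass:SCa} or~\ref{ass:SCb}, each $\ell''(y,\cdot)$ is either identically zero or
everywhere positive. Moreover, for $\theta\in\Theta$ and $b:=\gamma|\ip X{\theta-\theta_*}|$,
\[
w(\theta_*)\ge(1-b)_+\,w(\theta),\qquad w(\theta)\ge(1-b)_+\,w(\theta_*).
\]
\end{lemma}

\begin{proof}
Let $J\subseteq I$ be a maximal open interval on which $\ell''(y,\cdot)>0$. On $J$,
Assumption~\ref{ass:SCa} says that $\log\ell''$ is $1$-Lipschitz, and~\ref{ass:SCb} says that
$(\ell'')^{-1/2}$ is $1$-Lipschitz. In both cases $\ell''$ cannot tend to zero at a finite
endpoint of $J$, so $J=I$ by continuity.

For the inequalities we may thus assume $w>0$. Under~\ref{ass:SCa}, the ratio
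$w(\theta_*)/w(\theta)$ lies in $[e^{-b/2},e^{b/2}]$. Under~\ref{ass:SCb}, multiplying
$|1/w(\theta)-1/w(\theta_*)|\le|\ip X{\theta-\theta_*}|$ by $w(\theta_*)$ shows that it lies in
$[1-b,1+b]$. In both cases the ratio and its inverse are at least $1-b$.
\end{proof}

\section{Proofs of theorems}

\subsection{Proof of Theorem~\ref{th:core}}
\label{app:core}

$\boldsymbol{1^o}$. \emph{The comparison.}
Let $\cS:=\{u:\|u\|_{\He}=1\}$. For $u\in\cS$, write $\theta_t:=\theta_*+tu$, where $t\ge0$ is
always such that $\theta_t\in\Theta$. Define
\[
a_t=a_t(u):=w(\theta_t)\,|\ip Xu|,\qquad m=m(u):=\big(1-\bar r\gamma|\ip Xu|\big)_+.
\]
Then $a_t^2=\frac{d^2}{dt^2}\ell_Z(\theta_t)$ and $\E[a_0^2]=1$. For $t\le\bar r$,
Lemma~\ref{lem:sc} gives
\begin{equation}
\label{eq:compare}
a_0\ge m\,a_t,\qquad a_t\ge m\,a_0.
\end{equation}
We have $\E[\gamma^2\ip Xu^2]\le\rho$: under~\ref{ass:SCa} this is Assumption~\ref{ass:C}, and
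under~\ref{ass:SCb} both sides equal $1$. Using $(1-x)_+^2\ge1-2x$, then the Cauchy--Schwarz
inequality and~\ref{ass:M}, we obtain for $t\le\bar r$
\begin{equation}
\label{eq:moment}
\E[m^2a_t^2]\ge\E[a_t^2]-2\bar r\,\E\big[\gamma|\ip Xu|\,a_t^2\big]
\ge(1-2\bar r\sqrt{\rho\kappa})\,\E[a_t^2]\ge\tfrac12\E[a_t^2].
\end{equation}

$\boldsymbol{2^o}$. \emph{The population risk.}
By~\eqref{eq:moment} and the first inequality in~\eqref{eq:compare},
$\E[a_t^2]\le2\E[a_0^2]=2$ for $t\le\bar r$. Apply Taylor's formula to $\ell_Z$ and take
expectations. The linear term has mean zero and the remainder is nonnegative, so Tonelli's
theorem gives
\begin{equation}
\label{eq:population}
L(\theta_s)-L(\theta_*)=\int_0^s(s-t)\,\E[a_t^2]\,dt\le s^2=\|\theta_s-\theta_*\|_{\He}^2,
\qquad s\le\bar r.
\end{equation}

$\boldsymbol{3^o}$. \emph{The empirical curvature.}
Let $q_i(u)$ be the value of $m(u)a_0(u)$ at $Z=Z_i$, and set
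\[
Q(u):=\Big(\frac1n\sum_{i=1}^nq_i(u)^2\Big)^{1/2},\qquad \He_n:=\nabla^2L_n(\theta_*).
\]
We show that $\inf_{\cS}Q\ge1/4$ with probability at least $1-\delta$.

For fixed $u\in\cS$, the variable $m^2a_0^2$ has mean at least $1/2$ by~\eqref{eq:moment}, and
second moment at most $\E[a_0^4]\le\kappa$. By Lemma~\ref{lem:tail},
\[
\Prob\{Q(u)\le1/2\}\le e^{-n/(32\kappa)}.
\]
Next, $m(u)a_0(u)=w(\theta_*)f(|\ip Xu|)$, where $f(x)=x(1-\bar r\gamma x)_+$ is $1$-Lipschitz
on $[0,\infty)$. So $|q_i(u)-q_i(v)|\le|\ip{\wt X_i(\theta_*)}{u-v}|$, and the triangle
inequality in $\R^n$ gives
\[
|Q(u)-Q(v)|\le\|u-v\|_{\He_n}.
\]
Fix $\Lambda\ge1$. By Lemma~\ref{lem:net}, $\cS$ has a $1/(4\Lambda)$-net $\cN$ in the norm
$\|\cdot\|_{\He}$ with $|\cN|\le(9\Lambda)^d$. If $Q>1/2$ on $\cN$ and
$\|\cdot\|_{\He_n}\le\Lambda\|\cdot\|_{\He}$, then $Q\ge1/4$ on $\cS$. Therefore
\begin{equation}
\label{eq:union}
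\Prob\Big\{\inf_{\cS}Q<\tfrac14\Big\}\le
\Prob\Big\{\sup_{u\in\cS}\|u\|_{\He_n}>\Lambda\Big\}+(9\Lambda)^de^{-n/(32\kappa)}.
\end{equation}
Take $\Lambda=\sqrt{2d/\delta}$. We have $\sup_{\cS}\|u\|_{\He_n}^2\le\tr(\He^{-1}\He_n)$, and
this trace has mean $d$. By Markov's inequality the first term in~\eqref{eq:union} is at most
$\delta/2$. So is the second, because
\[
d\log(9\Lambda)+\log(2/\delta)\le d\log\big(18\sqrt{2d}\,\delta^{-3/2}\big)
\le4d\log(ed/\delta)\le n/(32\kappa).
\]

$\boldsymbol{4^o}$. \emph{Localization.}
Suppose that $\inf_{\cS}Q\ge1/4$ and $16\nu<\bar r$. For any $u\in\cS$, the convex function
$\phi_n(t):=L_n(\theta_t)$ has $\phi_n'(0)\ge-\nu$. By the second inequality
in~\eqref{eq:compare}, $\phi_n''(t)\ge Q(u)^2\ge1/16$ for $t\le\bar r$. Hence
\[
\phi_n'(t)\ge-\nu+\tfrac1{16}\min\{t,\bar r\}>0\qquad\text{for all }t>16\nu.
\]
Thus every point of $\Theta$ outside the compact set $\Theta_{16\nu}(\theta_*)$ has strictly
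larger empirical risk than its radial projection onto that set. It follows that a minimizer
exists, and that every minimizer satisfies $\|\wh\theta_n-\theta_*\|_{\He}\le16\nu<\bar r$.
Now~\eqref{eq:population} gives the bound on the excess risk.

Finally, $\He_n\succ0$, since $\|u\|_{\He_n}\ge Q(u)$ on $\cS$. By the first claim of
Lemma~\ref{lem:sc}, the kernel of
$\nabla^2L_n(\theta)=\frac1n\sum_i\ell''(Y_i,X_i^\top\theta)X_iX_i^\top$ does not depend on
$\theta$. So $L_n$ is strictly convex and its minimizer is unique. \qed

\subsection{Proof of Theorem~\ref{th:main}}
\label{app:main}

$\boldsymbol{1^o}$.
Let $v_1,\dots,v_d$ be orthonormal eigenvectors of $\Gr^{1/2}\He^{-1}\Gr^{1/2}$. Their
eigenvalues $\lambda_j$ are positive and sum to $\deff$. We have
\[
n\nu^2=\sum_{j=1}^d\lambda_j\zeta_j^2,\qquad
\zeta_j:=\frac1{\sqrt n}\sum_{i=1}^n\ip{\Gr^{-1/2}\nabla\ell_{Z_i}(\theta_*)}{v_j}.
\]
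By convexity of the exponential, Assumption~\ref{ass:D1} and Lemma~\ref{lem:subg}(b),
\[
\E\exp\Big(\frac{n\nu^2}{8K_1^2\deff}\Big)
\le\sum_{j=1}^d\frac{\lambda_j}{\deff}\,\E\exp\Big(\frac{\zeta_j^2}{8K_1^2}\Big)\le\sqrt2.
\]
By Markov's inequality, with probability at least $1-\delta/2$,
\begin{equation}
\label{eq:score}
\nu^2\le\frac{8K_1^2\deff\log(3/\delta)}n.
\end{equation}

$\boldsymbol{2^o}$.
By Lemma~\ref{lem:subg}(a), Assumption~\ref{ass:M} holds with $\kappa=3\bar K_2^3$, so that
$\bar r^{-2}=\max\{r^{-2},48\rho\bar K_2^3\}\lesssim\rho\bar K_2^3$. The first term
in~\eqref{eq:n} lets us apply Theorem~\ref{th:core} with $\delta/2$ in place of $\delta$. The
second ensures that~\eqref{eq:score} implies $16\nu<\bar r$. On the intersection of the two
events we obtain~\eqref{eq:main}. \qed

\subsection{Proof of Proposition~\ref{prop:log}}

Only the choice of $\Lambda$ in~\eqref{eq:union} changes. For $u\in\cS$, Assumption~\ref{ass:D2}
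at $\theta_*$ and independence give $\E\exp(n\|u\|_{\He_n}^2/\bar K_2^2)\le e^n$. Hence
$\Prob\{\|u\|_{\He_n}^2>2\bar K_2^2\}\le e^{-n}$. By the triangle inequality, the supremum of a
seminorm on $\cS$ is at most twice its maximum on a $1/2$-net, and there is such a net with at
most $5^d$ points. With $\Lambda=3\bar K_2$ and $\kappa=3\bar K_2^3$, the right-hand side
of~\eqref{eq:union} is therefore at most
\[
5^de^{-n}+(27\bar K_2)^de^{-n/(96\bar K_2^3)}.
\]
Under~\eqref{eq:n-linear} this is at most $\delta/2$. \qed

\subsection{Proof of Proposition~\ref{prop:point}}

Put $\kappa=3\bar K_2^3$ and $\sigma=K_0\sqrt\rho$, and follow Appendix~\ref{app:core} with
$\bar r:=1/(4\sigma\sqrt\kappa)\le1/(4\sqrt{\rho\kappa})$. Steps $\boldsymbol{3^o}$
and $\boldsymbol{4^o}$ use~\ref{ass:M} and~\eqref{eq:moment} only at $t=0$, so they remain
valid, with $\Lambda$ as in the preceding proof. It remains to recover the bound
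$\E[a_t^2]\le2$ of step $\boldsymbol{2^o}$ for $t\le\bar r$.

Let $\xi:=|\ip Xu|/\sigma$. By~\ref{ass:D0} and~\ref{ass:C}, $\E[e^{\xi^2}]\le e$, so
$\E[e^{2\xi}]\le\E[e^{1+\xi^2}]\le e^2$. Assumption~\ref{ass:SCa} gives
$a_t^2\le a_0^2e^{t\sigma\xi}$. Since $t\sigma\le1$, convexity gives
$e^{t\sigma\xi}\le1+t\sigma e^\xi$. By the Cauchy--Schwarz inequality,
\[
\E[a_t^2]\le1+t\sigma\,e\sqrt\kappa\le1+e/4\le2.
\]
We conclude as in Appendix~\ref{app:main}, now with $\bar r^{-2}=48\rho K_0^2\bar K_2^3$. \qed

\begin{thebibliography}{NRWY12}

\bibitem[Bac10]{Bach}
F.~Bach. Self-concordant analysis for logistic regression.
\emph{Electronic Journal of Statistics}, 4:384--414, 2010.

\bibitem[BK19]{BK}
P.~C. Bellec and A.~K. Kuchibhotla. First order expansion of convex regularized estimators.
arXiv:1910.05480, 2019.

\bibitem[CLM24]{CLM}
H.~Chardon, M.~Lerasle, and J.~Mourtada. Finite-sample performance of the maximum likelihood
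estimator in logistic regression. arXiv:2411.02137, 2024.

\bibitem[LH23]{LH}
L.~Liu and Z.~Harchaoui. Confidence sets under generalized self-concordance.
arXiv:2301.00260, 2023.

\bibitem[LPRT05]{LPRT}
A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann. Smallest singular value of
random matrices and geometry of random polytopes.
\emph{Advances in Mathematics}, 195(2):491--523, 2005.

\bibitem[LR26]{LR}
M.~Lerasle and A.~Roche. Finite sample behavior of the maximum likelihood estimator in the
Poisson model under Gaussian design. arXiv:2609.34757, 2026.

\bibitem[LW15]{LW}
P.-L. Loh and M.~J. Wainwright. Regularized $M$-estimators with nonconvexity: statistical and
algorithmic theory for local optima.
\emph{Journal of Machine Learning Research}, 16:559--616, 2015.

\bibitem[MBM18]{MBM}
S.~Mei, Y.~Bai, and A.~Montanari. The landscape of empirical risk for nonconvex losses.
\emph{Annals of Statistics}, 46(6A):2747--2774, 2018.

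\bibitem[Men15]{Men}
S.~Mendelson. Learning without concentration. \emph{Journal of the ACM}, 62(3), 2015.

\bibitem[MOBR19]{MOBR}
U.~Marteau-Ferey, D.~Ostrovskii, F.~Bach, and A.~Rudi. Beyond least-squares: fast rates for
regularized empirical risk minimization through self-concordance.
In \emph{Conference on Learning Theory}, 2019.

\bibitem[NN94]{NN}
Y.~Nesterov and A.~Nemirovski. \emph{Interior-Point Polynomial Algorithms in Convex
Programming}. SIAM, 1994.

\bibitem[NRWY12]{NRWY}
S.~N. Negahban, P.~Ravikumar, M.~J. Wainwright, and B.~Yu. A unified framework for
high-dimensional analysis of $M$-estimators with decomposable regularizers.
\emph{Statistical Science}, 27(4):538--557, 2012.

\bibitem[OB21]{OB}
D.~M. Ostrovskii and F.~Bach. Finite-sample analysis of $M$-estimators using self-concordance.
\emph{Electronic Journal of Statistics}, 15(1):326--391, 2021. arXiv:1810.06838.

\bibitem[Oli16]{Oli}
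R.~I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least
squares. \emph{Probability Theory and Related Fields}, 166:1175--1194, 2016. arXiv:1312.2903.

\bibitem[Ver18]{Ver}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
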